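\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of the risk bounds\\ for density estimation from grouped data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A density $f$ is estimated from $n$ independent sums of $K\geq2$ variables with density $f$. Duval and Kappus (2016) bounded the risk of the estimator obtained from the distinguished $K$-th root of the empirical characteristic function. We give a short proof of their bound, based on the factorization of $z^K-1$ and on a level crossing argument. One of the four terms in the bound turns out to be unnecessary. The same proof gives an oracle inequality for their data driven cut-off, and hence their adaptive rates. We also shorten the proof of the minimax lower bound and show that the logarithmic factor in the polynomial rate cannot be removed.
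\end{abstract}

\noindent{\bf Keywords.} {\small Convolution root. Empirical characteristic function. Adaptive estimation.}\\
\noindent{\bf AMS Classification.} 62G07, 62G20, 62G05.

\section{Introduction}

\subsection{Model and motivation}

Let $X$ have a square integrable density $f$ and a finite second moment, and let $K\geq2$ be a known integer. The data are
\[
Y_j=X_{j,1}+\dots+X_{j,K},\qquad j=1,\dots,n,
\]
where the $X_{j,k}$ are independent copies of $X$. Such data arise when specimens are pooled before they are measured (see Delaigle and Zhou (2015)). The characteristic function of $Y_j$ is $\phi=\phi_X^K$, so estimating $f$ amounts to extracting a $K$-th root.

This approach goes back to Linton and Whang (2002). Meister (2007) obtained minimax rates when $\phi_X$ is positive, in which case the H\"older continuity of $x\mapsto x^{1/K}$ controls the error. For skewed densities one must also follow the correct branch of the root. Duval and Kappus (2016), hereafter [DK], did so with the distinguished logarithm. They proved a non asymptotic risk bound (their Theorem~1), a lower bound (Theorem~2) and the adaptivity of a data driven cut-off (Theorem~3). The selection rule was carried over to other inverse problems in Duval and Kappus (2018). We know of no other proof of these three theorems.

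\subsection{Main results of the paper}

The proof of the risk bound in [DK] treats modulus and phase separately. The phase error is written as the integral of a difference of logarithmic derivatives, expanded in a Neumann series and integrated term by term. The expansion is valid on an event whose probability is estimated by discretization, in five lemmas and a corollary. We replace all of this by two observations.
\begin{enumerate}
\item The distances from the estimated root to the $K$ roots of $\phi$ have product $|\hat\phi-\phi|$, where $\hat\phi$ is the empirical characteristic function. As long as $|\hat\phi-\phi|<|\phi|$, the nearest root is $\phi_X$. The error is then at most $|\hat\phi-\phi|^{1/K}$, just as in the positive case.
\item A path that reaches a high level has travelled a unit distance while already high. This turns a pointwise tail bound into a uniform one, with no grid.
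\end{enumerate}
These are Lemmas \ref{lem:root} and \ref{lem:sup}, and the risk bound (Theorem \ref{thm:risk}) follows from them in a few lines. One further pointwise estimate gives the adaptive result (Theorem \ref{thm:adapt}). The lower bound (Theorem \ref{thm:lower}) uses a single trigonometric series. It contains the logarithmic factor whose necessity was left open in [DK].

The printed statements of [DK] need some corrections. One constant omits its dependence on the variance, and the smoothness classes need a multiplicative constant and one restriction on their parameters. We explain these points where they occur and show that each correction is forced.

The estimator and the selection rule are those of [DK], and the tools are classical. The nearest root inequality is the device behind Ostrowski's (1940) continuity theorem for zeros of polynomials. The second observation is an elementary form of the Rice method (see Aza\"is and Wschebor (2009)). Viewing the selection rule as a pointwise threshold is in the spirit of Duval and Kappus (2018). In the lower bound, the rotation by $e^{2\pi i/K}$, the kernel and the weight $1+x^4$ are taken from [DK], and the comparison with a mixture is the usual second moment method (see Ingster and Suslina (2003)).

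\subsection{Organization and some notation}

Section \ref{sec:risk} states the risk bound, the rates and the lower bound. Section \ref{sec:adapt} treats adaptation, Section \ref{sec:disc} is a discussion, and Section \ref{sec:proofs} contains the proofs. The proof of Theorem \ref{thm:risk} is complete in Sections \ref{sec:prelim} and \ref{sec:proof1}.

We write $\|\cdot\|$ for the $L^2$-norm and $\mathcal Fg(u)=\int e^{iux}g(x)\d x$. For $g\in L^2$, the function $g_m$ is defined by $\mathcal Fg_m=\one_{[-m,m]}\mathcal Fg$. Throughout, $n\geq2$, $Y=Y_1$ and
\[
\hat\phi(u)=\frac1n\sum_{j=1}^ne^{iuY_j},\qquad \Delta=\hat\phi-\phi,\qquad \lambda_n=\Big(\frac{\log n}{n}\Big)^{1/2},\qquad\sigma^2=\Var Y .
\]
The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants whose dependence is specified in each proof. Statements of [DK] are quoted from the arXiv version.

\section{Risk bounds and rates of convergence}\label{sec:risk}

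\subsection{Construction of the estimator}

As in [DK], we assume that $\phi_X$ has no zeros. If $\hat\phi$ does not vanish between $0$ and $u$, put
\[
\hat\phi_X(u)=\exp\Big(\frac1K\int_0^u\frac{\hat\phi'(v)}{\hat\phi(v)}\d v\Big).
\]
This is the continuous solution of $\hat\phi_X^K=\hat\phi$ with $\hat\phi_X(0)=1$. Otherwise put $\hat\phi_X(u)=0$; any convention with $|\hat\phi_X|\leq|\hat\phi|^{1/K}$ would do. The estimator of $f$ is
\[
\hat f_m(x)=\frac1{2\pi}\int_{-m}^me^{-iux}\hat\phi_X(u)\d u .
\]

\subsection{Non asymptotic risk bounds}

For $\kappa>0$, let $u_n(\kappa)=\min\{u\geq0:|\phi(u)|\leq\kappa\lambda_n\}$.

\begin{theorem}\label{thm:risk}
Let $\kappa>2/\sqrt K$. There is an integer $n_0$, depending only on $K$, $\kappa$ and an upper bound for $\Var X$, such that for all $n\geq2$ and $m>0$,
\begin{equation}\label{eq:main}
\E\|f-\hat f_m\|^2\leq\|f-f_m\|^2+C\,m\,n^{-1/K}+\frac2\pi\int_{u_n(\kappa)\leq|u|\leq m}|\phi_X(u)|^2\d u .
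\end{equation}
Here $C=\frac2\pi+8\|f\|^2$ if $n\geq n_0$, and $C=\frac4\pi n_0^{1/K}$ if $n<n_0$.
\end{theorem}

Theorem 1 of [DK] concerns $m\geq1$ and $\kappa=(1+\varepsilon)(1+2/K+\delta)^{1/2}$ with $\varepsilon,\delta>0$. This value exceeds $2/\sqrt K$ because $K\geq2$. Their bound is \eqref{eq:main} with a constant $C_2$ in place of $C$ and with the additional term
\begin{equation}\label{eq:extra}
\frac{(1+\varepsilon)\log(1+1/\varepsilon)}{nK^2}\int_{-m}^m|\phi_X(u)|^{-2(K-1)}\d u .
\end{equation}
Their printed value $C_2=9+4\|\phi_X\|^2=9+8\pi\|f\|^2$ is larger than our $C$ for $n\geq n_0$. For $n<n_0$ the constant has to depend on the variance. It does so in Lemma 8 of [DK] and again in their Section 6.5, and Proposition \ref{prop:variance} below shows that the printed bound is false without this dependence.

\subsection{Rates of convergence}\label{sec:rates}

Fix $A\geq1$, $\frac12<\underline B\leq\overline B$, $0<\underline\rho\leq\overline\rho$ and $\overline c>0$. Each class below consists of the densities with $\E X^2\leq A$ and $\|f\|\leq A$ that satisfy the stated inequalities for all $u\geq0$. Each comes with a rate $r_n$.
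\begin{itemize}
\item[(i)] $\mathcal F(\beta,b)$, for $\underline B\leq\beta\leq b\leq\overline B$:
\[
A^{-1}(1+u)^{-b}\leq|\phi_X(u)|\leq A(1+u)^{-\beta},\qquad r_n=(n/\log n)^{-\frac{2\beta-1}{2bK}} .
\]
\item[(ii)] $\mathcal H(\beta,\rho,b,c)$, for $\beta\geq\underline B$, $\underline\rho\leq\rho\leq\overline\rho$, $b\leq\overline B$ and $0<c\leq\overline c$:
\[
A^{-1}(1+u)^{-b}e^{-cu^\rho}\leq|\phi_X(u)|\leq A(1+u)^{-\beta},\qquad r_n=(\log n)^{-\frac{2\beta-1}\rho}.
\]
\item[(iii)] $\mathcal G(\rho,c)$, for $0<\rho\leq\overline\rho$ and $0<c\leq\overline c$:
\[
A^{-1}\leq(1+u)^{\frac{1-\rho}2}e^{cu^\rho}|\phi_X(u)|\leq A,\qquad r_n=n^{-1/K}(\log n)^{1/\rho}.
\]
\end{itemize}
These are the classes of [DK], enlarged by the factor $A$, which also absorbs their scale constants. Some such factor is needed. A finite variance gives $|\phi_X(u)|=1-O(u^2)$ at the origin. This contradicts the printed bound $|\phi_X(u)|\leq(1+C'|u|)^{-\beta}$, and likewise one of the two printed bounds for $\mathcal G$, so that the classes would be empty.

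\begin{proposition}\label{prop:rates}
Let $\kappa>0$. There are constants $C$ and $n_1$, depending only on $K,\kappa,A,\underline B,\overline B,\underline\rho,\overline\rho,\overline c$, with the following property. If $n\geq n_1$ and $f$ lies in one of the classes (i)--(iii), then some $m$ with $0<m\leq\min\{u_n(\kappa),n^{1/K}\}$ satisfies
\[
\|f-f_m\|^2+(1+m)n^{-1/K}\leq Cr_n .
\]
\end{proposition}

By Theorem \ref{thm:risk}, the corresponding estimator $\hat f_m$ has risk $O(r_n)$ when $\kappa>2/\sqrt K$.

\subsection{Minimax lower bound}

\begin{theorem}\label{thm:lower}
Let $b\geq\beta>1$, and let $A$ be large enough, depending on $\beta$. Then
\[
\liminf_{n\to\infty}\ (n/\log n)^{\frac{2\beta-1}{2bK}}\ \inf_{\tilde f}\ \sup_{f\in\mathcal F(\beta,b)}\E\|f-\tilde f\|^2>0,
\]
where $\tilde f$ ranges over all estimators based on $Y_1,\dots,Y_n$.
\end{theorem}

Theorem 2 of [DK] is the weaker statement with $n$ in place of $n/\log n$.

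\section{Adaptive estimation}\label{sec:adapt}

For $\eta>1$, the cut-off of [DK] is
\[
\hat m=\min\big\{\inf\{u\geq0:|\hat\phi(u)|\leq t_n\},\ n^{1/K}\big\},\qquad t_n=(Kn)^{-1/2}+\sqrt{\eta/K}\,\lambda_n .
\]

\begin{theorem}\label{thm:adapt}
Suppose that $\E X^2\leq A$ and $\|f\|\leq A$. There is a constant $C=C(K,\eta,A)$ such that, for all $n\geq2$ and $0\leq m\leq\min\{u_n(4\sqrt\eta),n^{1/K}\}$,
\begin{equation}\label{eq:oracle}
\E\|f-\hat f_{\hat m}\|^2\leq6\|f-f_m\|^2+C(1+m)n^{-1/K}.
\end{equation}
Consequently, $\E\|f-\hat f_{\hat m}\|^2/r_n$ is bounded uniformly over $n\geq2$, over the classes (i)--(iii) with their parameter ranges, and over $f$ in the class.
\end{theorem}

The last assertion is Theorem 3 of [DK], except that the bound $\rho\geq\underline\rho$ in (ii) is not printed there. It cannot be dropped once the classes are nonempty. A density in $\mathcal F(\beta,b)$ lies in $\mathcal H(\beta,\rho,b,c)$ for every $\rho$. For fixed $n\geq3$ its risk is positive, whereas $r_n\to0$ as $\rho\to0$.

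\section{Discussion}\label{sec:disc}

Theorems \ref{thm:lower} and \ref{thm:adapt} show that $\hat f_{\hat m}$ attains the exact minimax order on $\mathcal F(\beta,b)$ for $\beta>1$. As in [DK], the lower bound does not cover $\frac12<\beta\leq1$. The logarithm is the price of detecting a change of branch that may occur in any one of polynomially many frequency windows. Rescaling $X$ packs many such windows into a fixed interval, and this is why the variance must appear in Theorem \ref{thm:risk}.

\begin{proposition}\label{prop:variance}
Fix $K\geq2$ and $\varepsilon,\delta>0$, and let $\kappa=(1+\varepsilon)(1+2/K+\delta)^{1/2}$. For every large $n$ there is a density with finite variance and a characteristic function without zeros for which \eqref{eq:main} fails with $m=6$ and $C=9+4\|\phi_X\|^2$, even after adding \eqref{eq:extra} to its right hand side.
\end{proposition}

This proposition is not used in the proofs of the theorems.

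\section{Proofs}\label{sec:proofs}

\subsection{Preliminary results}\label{sec:prelim}

We have $\E\Delta(u)=0$ and $\E|\Delta(u)|^2\leq1/n$. Jensen's inequality and the subadditivity of $x\mapsto x^{1/K}$ therefore give, at every frequency,
\begin{equation}\label{eq:basic}
\E|\Delta|^{2/K}\leq n^{-1/K},\qquad\E|\hat\phi|^{2/K}\leq|\phi_X|^2+n^{-1/K},\qquad|\hat\phi_X|\leq|\phi_X|+|\Delta|^{1/K}.
\end{equation}

\begin{lemma}\label{lem:root}
If $|\Delta|<|\phi|$ on $[-m,m]$, then $|\hat\phi_X-\phi_X|\leq|\Delta|^{1/K}$ on $[-m,m]$.
\end{lemma}

\begin{proof}
The ratio $R=\hat\phi_X/\phi_X$ is continuous on $[-m,m]$, $R(0)=1$, and $R^K=1+\Delta/\phi$ has positive real part. Hence $R$ cannot leave the sector $|\arg z|<\pi/(2K)$, where $1$ is the nearest $K$-th root of unity. It follows that
\[
|R-1|^K\leq\prod_{\omega^K=1}|R-\omega|=|R^K-1|=|\Delta|/|\phi_X|^K.\qedhere
\]
\end{proof}

We use McDiarmid's (1989) inequality: if a function $G$ of $n$ independent variables changes by at most $d$ when one variable is changed, then $\PP(G>\E G+x)\leq\exp(-2x^2/(nd^2))$ for $x\geq0$.

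\begin{lemma}\label{lem:sup}
Let $\kappa>2/\sqrt K$ and $B_\kappa(m)=\{\sup_{|u|\leq m}|\Delta(u)|\geq\kappa\lambda_n\}$. There is an integer $n_0$, depending only on $K$, $\kappa$ and an upper bound for $\sigma$, such that $\PP(B_\kappa(m))\leq mn^{-1/K}$ for all $n\geq n_0$ and $m\geq0$.
\end{lemma}

\begin{proof}
Translating $Y$ does not change $|\Delta|$, so assume $\E Y=0$. The process $W=\sqrt n\,\Delta$ is continuously differentiable, with $W(0)=0$, $\E|W(u)|\leq1$ and $\E|W'(u)|^2\leq\sigma^2$. Let $n$ be so large that $x=\kappa\sqrt{\log n}-2\geq0$. McDiarmid's inequality with $d=2/\sqrt n$ gives $\PP(|W(u)|>x+1)\leq e^{-x^2/2}$.

On $B_\kappa(m)$, the even function $|W|$ climbs from $x+1$ to $x+2$ within $[0,m]$, so that $\int_0^m|W'|\one_{\{|W|>x+1\}}\d u\geq1$. Taking expectations and using the Cauchy--Schwarz inequality,
\[
\PP(B_\kappa(m))\leq\int_0^m\E\big[|W'(u)|\one_{\{|W(u)|>x+1\}}\big]\d u\leq m\sigma e^{-x^2/4}.
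\]
Finally, $e^{-x^2/4}=n^{-\kappa^2/4+o(1)}$ and $\kappa^2/4>1/K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:risk}}\label{sec:proof1}

By Plancherel's formula,
\[
\|f-\hat f_m\|^2=\|f-f_m\|^2+\frac1{2\pi}\int_{-m}^m|\hat\phi_X-\phi_X|^2\d u .
\]
The integrand is at most $4$, which settles the case $n<n_0$. Let $n\geq n_0$ and $m'=\min\{m,u_n(\kappa)\}$. For $|u|<m'$ we use Lemma \ref{lem:root} outside $B_\kappa(m')$, and \eqref{eq:basic} on $B_\kappa(m')$, to get
\begin{equation}\label{eq:low}
|\hat\phi_X-\phi_X|\leq|\Delta|^{1/K}+2|\phi_X|\one_{B_\kappa(m')} .
\end{equation}
By \eqref{eq:basic} and Lemma \ref{lem:sup}, the right hand side satisfies
\begin{equation}\label{eq:lowint}
\frac1{2\pi}\int_{-m'}^{m'}\E\big(|\Delta|^{1/K}+2|\phi_X|\one_{B_\kappa(m')}\big)^2\d u\leq\Big(\frac2\pi+8\|f\|^2\Big)m'n^{-1/K}.
\end{equation}
For $m'\leq|u|\leq m$, \eqref{eq:basic} gives
\[
\E|\hat\phi_X-\phi_X|^2\leq2\,\E|\hat\phi|^{2/K}+2|\phi_X|^2\leq4|\phi_X|^2+2n^{-1/K}.
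\]
Integrating this, dividing by $2\pi$ and adding \eqref{eq:lowint} proves \eqref{eq:main}.\hfill$\Box$

\subsection{Rates of convergence: Proof of Proposition \ref{prop:rates}}

Implicit constants, and the meaning of ``$n$ large'', depend only on the quantities listed in the proposition. In each case below, $0<m\leq n^{1/K}$ for large $n$.

(i) Define $m$ by $A^{-K}(1+m)^{-bK}=\kappa\lambda_n$. Then $m\leq u_n(\kappa)$ and $m\asymp(n/\log n)^{1/(2bK)}$. Hence $\|f-f_m\|^2\lesssim m^{1-2\beta}\lesssim r_n$ and $(1+m)n^{-1/K}\lesssim n^{-(2b-1)/(2bK)}\lesssim r_n$.

(ii) Comparing the two bounds at $u=1$ shows that $\beta\lesssim1$. Take $m=(\log n/(4K\overline c))^{1/\rho}$. On $[0,m]$ we have $|\phi|\geq A^{-K}(1+m)^{-K\overline B}n^{-1/4}>\kappa\lambda_n$ for large $n$, so $m\leq u_n(\kappa)$. Again $\|f-f_m\|^2\lesssim m^{1-2\beta}\lesssim r_n$, and $(1+m)n^{-1/K}$ is negligible.

(iii) We have
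\[
\pi A^2\geq\int_1^\infty|\phi_X|^2\d u\geq\frac1{2A^2}\int_1^\infty u^{\rho-1}e^{-2cu^\rho}\d u=\frac{e^{-2c}}{4A^2c\rho},
\]
so $c$ and $\rho$ are bounded away from zero. Take $m=u_n(\kappa)$, so that $|\phi_X(m)|^2=(\kappa\lambda_n)^{2/K}$ for large $n$. Taking logarithms in the definition of $\mathcal G$ gives $m^\rho\asymp\log n$. Thus $(1+m)n^{-1/K}\lesssim r_n$ and
\[
\|f-f_m\|^2\lesssim e^{-2cm^\rho}\lesssim m^{1-\rho}|\phi_X(m)|^2\lesssim(\log n)^{\frac1\rho-1+\frac1K}n^{-1/K}\lesssim r_n.\tag*{$\Box$}
\]

\subsection{Lower bound: Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

Let $k$ be the density proportional to $(\sin(x/4)/x)^4$. Its Fourier transform $w$ is a multiple of the fourfold convolution of $\one_{[-1/4,1/4]}$. So $w$ is of class $C^2$, positive on $(-1,1)$ and zero elsewhere. Moreover, $k^{*(K-1)}$ is continuous and positive on $[-1,1]$, whence
\begin{equation}\label{eq:kernel}
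k^{*K}(x)\gtrsim\int_{-1}^1k(x-y)\d y\gtrsim(1+x^4)^{-1}.
\end{equation}
Here and in Lemma \ref{lem:test}, implicit constants depend only on $K$.

Fix an integer $L\geq1$ and a positive summable sequence $(a_j)_{j\geq0}$ with $a_0=1$. For $1\leq\ell\leq L$, let $p_\ell=L+2\ell$, and let $\theta_{\ell,j}$ equal $0$, $\pi/K$ or $2\pi/K$ according as $j<p_\ell$, $j=p_\ell$ or $j>p_\ell$. Put $\theta_{0,j}=0$ for all $j$. For $0\leq\ell\leq L$ define
\[
T_\ell(x)=1+2\sum_{j\geq1}a_j\cos(jx-\theta_{\ell,j}),\qquad f^{(\ell)}=kT_\ell .
\]
Suppose that every $T_\ell\geq\frac12$. Then $f^{(\ell)}$ is a density with finite variance and characteristic function
\[
\phi_\ell(u)=\sum_{j\geq0}a_je^{i\theta_{\ell,j}}w(u-j),\qquad u\geq0 .
\]
On $[j,j+1]$ only two terms are present, and their arguments differ by at most $\pi/2$. Hence
\begin{equation}\label{eq:size}
\min(a_j,a_{j+1})\lesssim|\phi_\ell(u)|\leq a_j+a_{j+1},\qquad j\leq u\leq j+1 .
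\end{equation}
For $\ell\geq1$, we have $\phi_\ell=\phi_0$ on $[0,p_\ell-1]$ and $\phi_\ell=e^{2\pi i/K}\phi_0$ on $[p_\ell+1,\infty)$.

\begin{lemma}\label{lem:test}
There is a constant $C_0=C_0(K)$ with the following property. If $\zeta=C_0\max_{L\leq j\leq4L}a_j^{2K}$ satisfies $n\zeta e^{n\zeta}\leq\sqrt L$, then every estimator $\tilde f$ satisfies
\[
\max_{0\leq\ell\leq L}\E_{f^{(\ell)}}\big\|(\tilde f-f^{(\ell)})_{6L}\big\|^2\gtrsim L\min_{5L\leq j\leq6L}a_j^2 .
\]
\end{lemma}

\begin{proof}
Let $g_\ell=(f^{(\ell)})^{*K}$. For $\ell\geq1$, the Fourier transforms $D_\ell=\phi_\ell^K-\phi_0^K$ of $g_\ell-g_0$ are of class $C^2$ and vanish outside the disjoint sets $\{p_\ell-1<|u|<p_\ell+1\}$. On these sets, $|D_\ell|+|D_\ell''|\lesssim\max_{L\leq j\leq4L}a_j^K$. Since $g_0\geq2^{-K}k^{*K}$, \eqref{eq:kernel} and Plancherel's formula give, for $z\in\R^L$,
\[
\int\frac{\big(\sum_\ell z_\ell(g_\ell-g_0)\big)^2}{g_0}\lesssim\sum_\ell z_\ell^2\big(\|D_\ell\|^2+\|D_\ell''\|^2\big).
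\]
For suitable $C_0$, the $L\times L$ matrix $\Gamma_{\ell\ell'}=\int(g_\ell-g_0)(g_{\ell'}-g_0)/g_0$ therefore has its eigenvalues in $[0,\zeta]$. In particular $|\Gamma_{\ell\ell'}|\leq\zeta$ and $\sum\Gamma_{\ell\ell'}^2\leq L\zeta^2$.

Let $\PP_\ell$ be the law of the sample under $f^{(\ell)}$, and let $\QQ=L^{-1}\sum_{\ell\geq1}\PP_\ell$. By the Cauchy--Schwarz inequality,
\[
\int\Big(\frac{\d\QQ}{\d\PP_0}-1\Big)^2\d\PP_0=\frac1{L^2}\sum_{\ell,\ell'}\big((1+\Gamma_{\ell\ell'})^n-1\big)\leq\frac{ne^{n\zeta}}{L^2}\sum_{\ell,\ell'}|\Gamma_{\ell\ell'}|\leq\frac{n\zeta e^{n\zeta}}{\sqrt L}\leq1 .
\]
So $\PP_0(E)+\QQ(E^c)\geq\frac12$ for every event $E$. Let $r=\min_{\ell\geq1}\|(f^{(\ell)}-f^{(0)})_{6L}\|$ and take $E=\{\|(\tilde f-f^{(0)})_{6L}\|\geq r/2\}$. On $E^c$ we have $\|(\tilde f-f^{(\ell)})_{6L}\|\geq r/2$ for all $\ell\geq1$. The maximum in the lemma is thus at least $r^2/16$. Finally, $r^2\gtrsim\int_{5L}^{6L}|\phi_0|^2$, and \eqref{eq:size} applies.
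\end{proof}

To prove the theorem, choose $c_1$ with $2c_1\sum_{j\geq1}j^{-\beta}=\frac12$. Put $a_j=c_1j^{-b}$ for $1\leq j\leq4L$ and $a_j=c_1j^{-\beta}$ for $j>4L$. Then $\frac12\leq T_\ell\leq\frac32$. By \eqref{eq:size}, all the $f^{(\ell)}$ lie in $\mathcal F(\beta,b)$ once $A$ exceeds a constant depending on $\beta$. Take
\[
L=\big\lceil(8bKC_0\,n/\log n)^{1/(2bK)}\big\rceil .
\]
Then $n\zeta\leq(\log n)/(8bK)$, so $n\zeta e^{n\zeta}=o(\sqrt L)$. By Lemma \ref{lem:test}, the minimax risk is at least a constant multiple of $L^{1-2\beta}$, as claimed.\hfill$\Box$

\subsection{Adaptive estimation: Proof of Theorem \ref{thm:adapt}}

Low frequencies are handled by \eqref{eq:low}. For high frequencies we need the following estimate. It covers every $\eta>1$ because it uses the fact that $\cos(uY-\theta)$ has second moment close to $\frac12$ when $\phi(2u)$ is small.

\begin{lemma}\label{lem:high}
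Fix $a>0$ with $(1-4a)\eta>1$. For $n\geq n_2(K,\eta,a)$ and all $u$,
\[
\E\big[|\hat\phi(u)|^{2/K}\one_{\{|\hat\phi(u)|\geq t_n\}}\big]\leq2|\phi_X(u)|^2+2n^{-1/K}\one_{\{|\phi(2u)|>a\}}+n^{-2/K}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, we may assume that $|\phi(u)|\leq n^{-1/2}$ and $|\phi(2u)|\leq a$. For any angle $\theta$, the variable $\xi=\cos(uY-\theta)$ then has $\E\xi\leq n^{-1/2}$ and $\E\xi^2\leq(1+a)/2$. Let $\tau=\sqrt{\eta/K}\,\lambda_n\leq t_n$. From $e^{2\tau\xi}\leq1+2\tau\xi+2\tau^2e^{2\tau}\xi^2$ we obtain, for large $n$,
\[
\E\exp\big(2n\tau\Re(e^{-i\theta}\hat\phi(u))\big)\leq\exp\big(2\tau\sqrt n+(1+a)e^{2\tau}n\tau^2\big)\leq e^{(1+2a)n\tau^2}.
\]
Choose $N=N(a)$ equally spaced angles such that $\max_\theta\Re(e^{-i\theta}z)\geq(1-a)|z|$ for all complex $z$. Summing over them gives $\E e^{s|\hat\phi(u)|}\leq Ne^{(1+2a)n\tau^2}$, where $s=2(1-a)n\tau$. For large $n$ we have $s\tau\geq1$, and then $(y/\tau)^{2/K}\leq y/\tau\leq e^{s(y-\tau)}$ for $y\geq\tau$. The expectation in the lemma is therefore at most
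\[
N\tau^{2/K}e^{-(1-4a)n\tau^2}=N\tau^{2/K}n^{-(1-4a)\eta/K}=o(n^{-2/K}).\qedhere
\]
\end{proof}

The Fourier transform of $\hat f_{\hat m}$ is $h=\hat\phi_X\one_{[-\hat m,\hat m]}$. Since $|h|\leq1$ and $\hat m\leq n^{1/K}$, the risk is bounded when $n$ is bounded. We may thus assume that Lemma \ref{lem:high} and Lemma \ref{lem:sup}, with $\kappa=2$, both apply.

First let $|u|<m$. Outside $B_2(m)$ we have $|\hat\phi|>(4\sqrt\eta-2)\lambda_n\geq t_n$ on $[-m,m]$. Hence $\hat m\geq m$, and Lemma \ref{lem:root} applies. On $B_2(m)$ we use $|h|\leq|\hat\phi_X|$ and \eqref{eq:basic}. So $|h-\phi_X|\leq|\Delta|^{1/K}+2|\phi_X|\one_{B_2(m)}$, as in \eqref{eq:low}. By \eqref{eq:lowint}, these frequencies contribute at most $(\frac2\pi+8\|f\|^2)mn^{-1/K}$ to the risk.

For almost every $u$ with $|u|\geq m$, the definition of $\hat m$ gives
\[
|h-\phi_X|^2\leq2|\phi_X|^2+2|\hat\phi|^{2/K}\one_{\{|\hat\phi|\geq t_n\}}\one_{\{|u|\leq n^{1/K}\}} .
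\]
The set $\{u:|\phi(2u)|>a\}$ has measure at most $a^{-1}\int|\phi_X(2u)|^2\d u=\pi\|f\|^2/a$. By Lemma \ref{lem:high}, these frequencies contribute at most
\[
6\|f-f_m\|^2+\Big(\frac2\pi+\frac{2\|f\|^2}a\Big)n^{-1/K}.
\]
This proves \eqref{eq:oracle}. The rates follow from Proposition \ref{prop:rates} with $\kappa=4\sqrt\eta$. For the finitely many $n<n_1$, the risk is bounded and, by the parameter bounds in the proof of that proposition, $r_n$ is bounded away from zero.\hfill$\Box$

\subsection{Dependence on the variance: Proof of Proposition \ref{prop:variance}}

We use the construction of Section \ref{sec:prooflower} with other coefficients. Let
\[
V(x)=\sum_{\nu=1}^L\frac{F_\nu(x)}\nu=v_0+2\sum_{j\geq1}v_j\cos jx,\qquad F_\nu(x)=\sum_{|j|<\nu}\Big(1-\frac{|j|}\nu\Big)e^{ijx}.
\]
Then $v_j\geq0$, $v_j=0$ for $j\geq L$, and $v_0\leq1+\log L$. The Fej\'er kernels $F_\nu$ are nonnegative, $F_1=1$, and $F_\nu(x)\geq\nu/2$ when $\nu|x|\leq1$. Hence $V(x)\geq\frac14\min(L,1/|x|)$ on $[-\pi,\pi]$. The sum $2\sum_{j=1}^{6L}\cos(jx-\theta_{\ell,j})$ splits into at most three geometric sums, so its modulus is at most $C_*V(x)$ for an absolute constant $C_*$.

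Let $\alpha=\Lambda\lambda_n^{1/K}$ and $L=n^q$. Put $a_j=\alpha(1+C_*v_j)$ for $1\leq j\leq6L$, and $a_j=\alpha2^{-j}$ for $j>6L$. For fixed $\Lambda$ and $q$, and large $n$,
\[
T_\ell\geq1-\alpha C_*v_0-2\alpha\geq\tfrac12 .
\]
By \eqref{eq:size}, $\phi_\ell$ has no zeros, and we can fix $\Lambda$ so that $|\phi_\ell|^K>\kappa\lambda_n$ on $[0,6L]$. Also $\|\phi_\ell\|^2\lesssim L$, since $|\phi_\ell|\leq1$ and the last coefficients decay geometrically. We have $n\zeta=C_0\Lambda^{2K}\log n$. Fix an integer $q>2C_0\Lambda^{2K}$, so that Lemma \ref{lem:test} applies for large $n$.

Now replace $X$ by $LX$, which divides frequencies and squared norms by $L$. By Lemma \ref{lem:test}, one of the rescaled densities satisfies
\[
\E\|\hat f_6-f_6\|^2\gtrsim\alpha^2\asymp(\log n/n)^{1/K}.
\]
For this density, $u_n(\kappa)>6$, $\|\phi_X\|^2\lesssim1$, and \eqref{eq:extra} is $O(n^{-1/K})$. The bound in question would give $\E\|\hat f_6-f_6\|^2=O(n^{-1/K})$, a contradiction for large $n$.\hfill$\Box$

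\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Aza\"is, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.
\item Delaigle, A. and Zhou, W.-X. (2015). Nonparametric and parametric estimators of prevalence from group testing data with aggregated covariates. \emph{J. Amer. Statist. Assoc.} 110, 1785--1796.
\item Duval, C. and Kappus, J. (2016). Nonparametric adaptive estimation for grouped data. arXiv:1606.01117.
\item Duval, C. and Kappus, J. (2018). An adaptive procedure for Fourier estimators: illustration to deconvolution and decompounding. arXiv:1802.05104.
\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Linton, O. and Whang, Y.-J. (2002). Nonparametric estimation with aggregated data. \emph{Econometric Theory} 18, 420--468.
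\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
\item Meister, A. (2007). Optimal convergence rates for density estimation from grouped data. \emph{Statist. Probab. Lett.} 77, 1091--1097.
\item Ostrowski, A. (1940). Recherches sur la m\'ethode de Graeffe et les z\'eros des polynomes et des s\'eries de Laurent. \emph{Acta Math.} 72, 99--257.
\end{list}

\end{document}
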